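\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\gapr}{\mathrm{gap}_{\mathrm{rep}}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\smin}{\sigma_{\min}}

\title{Tight Rounding for E-Design With and Without Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic rounding algorithm for E-design in dimension $d$ with budget $k\ge d$ whose approximation ratio is $1/\max\{(1-\sqrt{(d-1)/k})^2,\,1-2d^{3/2}/k\}$. It works with or without repetitions. This extends a theorem of Lau, Wang, and Zhou, which requires repetitions, and improves its error term by a factor of order $\sqrt k/d$ when $k>d^2$. We prove matching integrality gaps for every $k\ge d+\sqrt d$, with the exact leading constant (without repetitions) when $\sqrt d\ll k-d\ll d^2$. We also prove polynomial hardness of approximation, including a factor $d^{1-\eps}$ for $k=d$. The integrality gap for $k<d+\sqrt d$ remains open.
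\end{abstract}

\section{Introduction}

An instance of E-design consists of nonzero vectors $v_1,\ldots,v_m$ spanning $\R^d$ and an integer budget $k\ge d$. We assume $d\ge2$ throughout. The task is to select $k$ vectors so that the sum of their outer products has the largest possible minimum eigenvalue. In statistical terms, one selects $k$ linear measurements to minimize the worst variance of the least squares estimator. There are two standard settings:
\begin{itemize}
\item With repetitions: a vector may be selected any number of times.
\item Without repetitions: a vector may be selected at most once.
\end{itemize}
The second setting contains the first, by listing each vector $k$ times. Write $A(x)=\sum_i x(i)v_iv_i^\top$ and $|x|=\sum_i x(i)$. The usual convex relaxation is
\begin{equation}\label{eq:CP}
\begin{aligned}
&\underset{x\in\R^m}{\text{maximize}} && \lmin(A(x))\\
&\text{subject to} && |x|\le k,\qquad 0\le x(i)\le u\quad\text{for }i\in[m],
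\end{aligned}
\end{equation}
where $u=\infty$ with repetitions and $u=1$ without. The integrality gap is the supremum, over all instances, of the fractional optimum divided by the integral optimum. We denote it by $\gapr(d,k)$ with repetitions and by $\gap(d,k)$ without, so $\gapr(d,k)\le\gap(d,k)$.

\subsection{Previous Work}

Regret minimization gives a $(1+\eps)$-approximation in both settings once $k\ge Cd/\eps^2$ for a large constant $C$~\cite{AZLSW21}; see also~\cite{LZ22}. With repetitions, Lau, Wang, and Zhou~\cite{LWZ24} used interlacing polynomials to obtain the ratio $(1-\sqrt{(d-1)/k})^{-2}$ for every $k\ge d$, in time $O(kmd^{\omega+1})$, where $\omega$ is the exponent of matrix multiplication. They left the setting without repetitions open. Comparable guarantees without repetitions are known for rounding the \emph{uniform} solution $x(i)=k/m$, by Xie and Xu~\cite{XX21} and by Kozyrev and Osinsky~\cite{KO25}. At the two ends of the range, the A-design algorithm of~\cite{NST22} gives the ratio $d^2$ for $k=d$, and apportionment~\cite{PR92} together with Carath\'eodory's theorem gives $1+O(d^2/k)$ for very large $k$.

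Less is known about lower bounds. Nikolov, Singh, and Tantipongpipat~\cite{NST22} showed that, for fixed small $\eps$ and large $d$, a gap of $1+\eps$ requires $k=\Omega(d/\eps^2)$. For $k$ near $d$, the best lower bound that we know of is $k/(k-d+1)$ (see the survey in~\cite{KO25}), about the square root of the upper bound. The problem is NP-hard to approximate within some constant factor~\cite{CM09}. Bansal and Xu~\cite{BX26} proved far stronger hardness under partition constraints, but their reduction does not apply to a single budget constraint.

\subsection{Our Results}

Our main theorem removes the need for repetitions from~\cite[Theorem 1.1]{LWZ24} and improves its ratio for large budgets.

\begin{theorem}\label{t:main}
For any $k\ge d$, let
\[
\gamma=\max\bigg\{\Big(1-\sqrt{\tfrac{d-1}{k}}\Big)^2,\ 1-\frac{2d^{3/2}}{k}\bigg\}.
\]
In either setting, a deterministic algorithm rounds any feasible solution $x$ of~\eqref{eq:CP} to an integral feasible solution $n$ with $A(n)\succeq\gamma A(x)$. In particular, it is a $1/\gamma$-approximation for E-design. The rounding takes $\operatorname{poly}(m,d)$ arithmetic operations, and $O(kmd^2)$ operations suffice for the first term of the maximum.
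\end{theorem}

Thus a budget of $O(\min\{d/\eps^2,\,d^{3/2}/\eps\})$ suffices for a $(1+\eps)$-approximation. The next theorem shows that both terms are optimal, and so is the quadratic growth of the ratio as $k$ decreases to $d+\sqrt d$.

\begin{theorem}\label{t:gap}
Up to absolute constant factors, both $\gapr(d,k)-1$ and $\gap(d,k)-1$ are equal to
\[
\begin{cases}
d^2/(k-d)^2 & \text{if } d+\sqrt d\le k\le 2d,\\
\sqrt{d/k} & \text{if } 2d\le k\le d^2,\\
d^{3/2}/k & \text{if } k\ge d^2.
\end{cases}
\]
For $d\le k<d+\sqrt d$, both gaps are $\Omega(d)$. Moreover, if $(k-d)/\sqrt d\to\infty$ and $k/d^2\to0$, then
\[
\gap(d,k)-1=(1-o(1))\Big(\big(1-\sqrt{d/k}\big)^{-2}-1\Big).
\]
The same formula holds for $\gapr$ if in addition $k\le 3d/2$.
\end{theorem}

For small budgets, the lower bound extends from rounding algorithms to all efficient algorithms.

\begin{theorem}\label{t:hard}
Fix $\eps>0$ and a polynomial-time computable function $r=r(d)\in\{0,\ldots,d\}$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no polynomial-time algorithm approximates E-design with budget $k=d+r$, in either setting, within a factor
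\[
d^{-\eps}\min\big\{d,\ d^2/(r+1)^2\big\}
\]
for all large $d$.
\end{theorem}

Hence, for $d+\sqrt d\le k\le2d$, the ratio in Theorem~\ref{t:main} cannot be improved by a factor $d^{\eps}$. We do not determine the gap for $k<d+\sqrt d$. At $k=d$ it still lies between $d$ and $d^2$, and we return to this case in the concluding remarks.

\subsection{Technical Overview}

The algorithm uses the barrier function of Batson, Spielman, and Srivastava~\cite{BSS12} in place of expected polynomials. We apply it to the selected vectors plus a multiple of the fractional solution on the unselected ones. A standard barrier step selects a vector and shrinks the fractional part. Without repetitions, the fractional weight of the selected vector must also be deleted, and this could increase the potential. We choose the multiple so that the resulting matrix lies on the segment between the old matrix and the outcome of the standard step. By convexity, the deletion then costs nothing.

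The extra budget that this algorithm needs depends only on the sum of the fractional parts of its input. Carath\'eodory's argument reduces this sum to at most $\binom{d+1}2$, which gives the term $d^{3/2}/k$. For the matching lower bound, we view the integral solutions as a lattice of symmetric matrices. Rounding every fractional solution amounts to covering space by lattice translates of a truncated semidefinite cone, and a cone of small volume cannot do so.

For small budgets we use Gaussian vectors. A fixed set of $d+r$ such vectors has minimum eigenvalue of order $r^2/d$, and exceeding this by a constant factor has probability $e^{-\Omega(r^2)}$. This survives a union bound over $e^{O(d)}$ solutions when $r\gg\sqrt d$. The same estimate shows that using only part of a random orthonormal basis is costly, which gives the hardness result.

\subsection{Notations}

We write $|x|$ for the sum of the entries of $x$, even when some are negative, and $x(U)=\sum_{i\in U}x(i)$. Floors, ceilings, and inequalities between vectors are entrywise. For a matrix $G$ with at least as many rows as columns, $\smin(G)=\min_{\|\xi\|=1}\|G\xi\|$. A Gaussian matrix has independent $N(0,1)$ entries. Running times count real arithmetic operations, including square roots and floors.

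\section{The Barrier Function and Gaussian Matrices}

The first lemma is a variant of the lower barrier step of~\cite{BSS12}, in which the shift is by a matrix $X\preceq I$ rather than by $I$.

\begin{lemma}\label{l:step}
Let $M\succ0$ satisfy $\tr M^{-1}\le\phi$. Let $X=\sum_{i\in U}p(i)w_iw_i^\top\preceq I$, where $U\ne\emptyset$ and all $p(i)>0$. Put $\delta=1/(p(U)+\phi)$ and $N=M-\delta X$. Then $N\succ0$, and some $i\in U$ satisfies
\[
\tr(N+w_iw_i^\top)^{-1}\le\tr M^{-1}.
\]
\end{lemma}
\begin{proof}
We have $M\succeq I/\phi\succ\delta X$, so $N\succ0$. Let $\xi_j$ be an orthonormal eigenbasis of $M^{-1/2}XM^{-1/2}$, with eigenvalues $\lambda_j$. Put $c_j=\xi_j^\top M^{-1}\xi_j$ and $a_j=\lambda_j/(1-\delta\lambda_j)$. Then $\sum_jc_j\le\phi$, and
\[
\Delta:=\tr N^{-1}-\tr M^{-1}=\delta\sum_jc_ja_j,\qquad \tr(N^{-2}X)=\sum_jc_ja_j(1+\delta a_j).
\]
By Cauchy--Schwarz, $\Delta^2\le\delta^2\phi\sum_jc_ja_j^2\le\delta\sum_jc_ja_j^2$. Also $\tr(N^{-1}X)\le\tr N^{-1}\le\phi+\Delta$. Therefore
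\[
\tr(N^{-2}X)\ge\Delta/\delta+\Delta^2\ge\Delta\big(p(U)+\tr(N^{-1}X)\big).
\]
By averaging, some $i\in U$ has $w_i^\top N^{-2}w_i\ge\Delta(1+w_i^\top N^{-1}w_i)$. The Sherman--Morrison formula now gives the claim.
\end{proof}

For an $a\times b$ Gaussian matrix $G$ with $a\ge b$, we use the standard estimate~\cite[Theorem II.13]{DS01}
\begin{equation}\label{eq:DS}
\Pr\big[\smin(G)\ge\sqrt a-\sqrt b-2\big]\ge1-e^{-2}.
\end{equation}
We also need a bound in the other direction with a very small failure probability. It is proved in Appendix~\ref{a:omitted}.

\begin{lemma}\label{l:gauss}
For $0<\eta\le\frac12$ and $\tau\ge0$, with probability at least $1-e^{-\tau}$,
\[
\smin(G)\le\big(1+2\eta\sqrt{b/a}\big)\big(\sqrt a-\sqrt b\big)+7\sqrt{\frac{a+\tau}{\eta b}}.
\]
\end{lemma}

\section{Barrier Based Algorithm for E-Design}

We deduce Theorem~\ref{t:main} from a rounding procedure that loses nothing spectrally but uses extra budget.

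\begin{theorem}\label{t:up}
Let $y\in\R^m_+$ and $F=|y-\lfloor y\rfloor|$. The algorithm below returns an integral vector $n$ such that
\[
\lfloor y\rfloor\le n\le\lceil y\rceil,\qquad A(n)\succeq A(y),\qquad |n|\le\Big\lceil|y|+2\sqrt{(d-1)F}+d-1\Big\rceil.
\]
\end{theorem}

\begin{framed}
\noindent\textbf{Algorithm for Rounding Up}

\noindent\textbf{Input:} $v_1,\ldots,v_m\in\R^d$ and $y\in\R^m_+$.
\begin{enumerate}
\item If $F=0$, return $y$. Otherwise let $p=y-\lfloor y\rfloor$ and $z_0=1+\sqrt{(d-1)/F}$, and set
\[
H=\{i:z_0p(i)\ge1\},\qquad U=\{i:0<z_0p(i)<1\},\qquad S=\emptyset.
\]
If $U=\emptyset$, go to Step 5.
\item Map the span of $\{v_i\}_{i\in U}$ linearly and bijectively to $\R^{d'}$, where $d'\le d$, so that the images $w_i$ satisfy $\sum_{i\in U}p(i)w_iw_i^\top=I$.
\item Set $\ell=\big\lceil z_0\big(p(U)+\frac{d-1}{z_0-1}\big)\big\rceil$, and fix the constant $\phi=\ell/z_0-p(U)$. For the current values of $S,U,\ell$, write
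\[
X=\sum_{i\in U}p(i)w_iw_i^\top,\quad \delta=\frac1{p(U)+\phi},\quad z=\ell\delta,\quad
M=\sum_{i\in S}w_iw_i^\top+zX-\Big(1-\frac1\phi\Big)I.
\]
\item While $\ell>0$ and $U\ne\emptyset$,
\begin{enumerate}
\item find $i\in U$ minimizing $\tr(M-\delta X+w_iw_i^\top)^{-1}$;
\item move $i$ from $U$ to $S$, and decrease $\ell$ by one.
\end{enumerate}
\item Return $n=\lfloor y\rfloor+\mathbf 1_{H\cup S}$.
\end{enumerate}
\end{framed}

The normalization and each iteration take $O(md^2)$ operations. There are $O(\min\{m,F+d\})$ iterations.

\subsection{Analysis for Rounding Up}

\begin{lemma}\label{l:inv}
After Step 3 and after each iteration, $0\le z\le z_0$, $M\succ0$, and $\tr M^{-1}\le\phi$.
\end{lemma}
\begin{proof}
Initially $z=z_0$ and $M=(z_0-1+1/\phi)I$. The choice of $\ell$ gives $\phi(z_0-1)\ge d-1>0$, so
\[
\tr M^{-1}=\frac{d'\phi}{\phi(z_0-1)+1}\le\phi.
\]

Suppose that an iteration selects $i$. Let $\mu=p(U)$ before the iteration, and mark the new values of $z$ and $M$ by primes. Subtracting $z'(\mu-p(i)+\phi)=\ell-1$ from $z(\mu+\phi)=\ell$ gives the two identities
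\[
(z-z')(\mu-p(i)+\phi)=1-zp(i),\qquad (z-z')(\mu+\phi)=1-z'p(i).
\]
Since $zp(i)\le z_0p(i)<1$, the first shows that $0\le z'\le z$. Hence $\theta:=1-z'p(i)$ lies in $[0,1]$. The second says that $z-z'=\theta\delta$. It follows that
\[
M'=M+(1-z'p(i))w_iw_i^\top-(z-z')X=(1-\theta)M+\theta\big(M-\delta X+w_iw_i^\top\big).
\]
As $U$ only shrinks, $X\preceq I$. By Lemma~\ref{l:step}, the matrix in the last parentheses is positive definite and its inverse has trace at most $\phi$. The same then holds for $M'$, because $\tr M^{-1}$ is convex on positive definite matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
Each fractional coordinate is rounded up at most once, so $\lfloor y\rfloor\le n\le\lceil y\rceil$. When the loop ends, $zX=0$. Lemma~\ref{l:inv} gives $M\succeq I/\phi$, that is, $\sum_{i\in S}w_iw_i^\top\succeq I$. (The final slack $1/\phi$ is used in the same way in~\cite{MSS22,LWZ24,KO25}.) Undoing the normalization shows that $\sum_{i\in S}v_iv_i^\top$ dominates the fractional part on the initial set $U$. The coordinates in $H$ are all rounded up, so $A(n)\succeq A(y)$.

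Finally, $|H|\le z_0p(H)$, and $|S|$ is at most the initial value of $\ell$. Thus
\[
|H|+|S|\le\Big\lceil z_0F+\frac{z_0(d-1)}{z_0-1}\Big\rceil=\Big\lceil F+2\sqrt{(d-1)F}+d-1\Big\rceil.
\]
Adding the integer $|y|-F$ gives the bound on $|n|$.
\end{proof}

\subsection{Analysis for E-Design}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For the first term, apply Theorem~\ref{t:up} to $y=(1-\sqrt{(d-1)/k})^2x$. Here $F\le|y|\le(\sqrt k-\sqrt{d-1})^2$, so
\[
|n|\le\big\lceil(\sqrt{|y|}+\sqrt{d-1})^2\big\rceil\le k.
\]
Also $n(i)\le\lceil y(i)\rceil\le u$, so $n$ is feasible. The running time is $O(kmd^2)$.

For the second term, assume $k>2d^{3/2}$ and start from $y=(1-2d^{3/2}/k)x$. If $y$ has more than $\binom{d+1}2$ fractional coordinates, there is a nonzero $h$ supported on them with $A(h)=0$. Choose its sign so that $|h|\le0$, and move $y$ along $h$ until one more coordinate becomes an integer. This preserves $A(y)$ and the bounds $0\le y(i)\le u$, and does not increase $|y|$. After at most $m$ moves, $F\le\binom{d+1}2$. Then
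\[
2\sqrt{(d-1)F}+d-1\le\sqrt2\,d^{3/2}+\tfrac12d^{3/2}\le2d^{3/2},
\]
so Theorem~\ref{t:up} again returns a feasible solution.
\end{proof}

\section{Integrality Gaps}

\subsection{Analysis for Large Budgets}

Suppose that $y\ge0$ and $A(y)\succ0$, and that no integral $n\ge0$ with $|n|\le k$ satisfies $A(n)\succeq A(y)$. Then
\begin{equation}\label{eq:obs}
\gapr(d,k)\ge k/|y|.
\end{equation}
Indeed, for the vectors $A(y)^{-1/2}v_i$, the solution $ky/|y|$ has value $k/|y|$, while every integral solution has value less than $1$. Taking the standard basis and $y=(k-d+1+\eta,\eta,\ldots,\eta)$ with $\eta\downarrow0$ recovers the known bound
\begin{equation}\label{eq:easy}
\gapr(d,k)\ge\frac{k}{k-d+1}\ge1+\frac{d-1}k.
\end{equation}

\begin{lemma}\label{l:volume}
Let $b\ge2$ and $D=\binom{b+1}2$. Consider the $D$ unit vectors $e_i$ and $(e_i+e_j)/\sqrt2$, $i<j$, in $\R^b$. There is $y\in(0,1)^D$ such that every $n\in\Z^D$ with $A(n)\succeq A(y)$ satisfies $|n|>|y|+b^{3/2}/20$.
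\end{lemma}
\begin{proof}
Let $s=b^{3/2}/20$ and $K=\{h\in\R^D:A(h)\succeq0,\ |h|\le s\}$. If the lemma fails, the sets $n-K$ with $n\in\Z^D$ cover $(0,1)^D$, which forces $\vol(K)\ge1$.

We have $|h|=\tr A(h)$. The map from $h$ to the entries $(A(h)_{ij})_{i\le j}$ is triangular, with determinant $2^{-\binom b2}$. In these entries, homogeneity and the multivariate gamma integral~\cite[Section 2.1]{Mui82} give
\[
D!\,\vol\{Y\succeq0:\tr Y\le1\}=\int_{Y\succeq0}e^{-\tr Y}\,dY=\pi^{b(b-1)/4}\prod_{j=1}^b\Gamma\Big(\frac{j+1}2\Big)\le(\pi b)^{b(b-1)/4},
\]
where we used $\Gamma(t)\le t^{t-1}$ for $t\ge1$. Since $D!\ge(D/e)^D$ and $D\ge b^2/2$,
\[
\vol(K)\le\frac{s^D}{D!}\big(2\sqrt{\pi b}\big)^{\binom b2}\le\Big(\frac{4e\sqrt\pi\,s}{b^{3/2}}\Big)^D<1.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:large}
For $k\ge2d$, we have $\gapr(d,k)\ge1+\frac1{120}\min\{\sqrt{d/k},\,d^{3/2}/k\}$.
\end{lemma}
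\begin{proof}
Let $b=\min\{d,\lfloor k/d\rfloor\}\ge2$, $t=\lfloor d/b\rfloor$, and $\Delta=tb^{3/2}/20$. Place $t$ copies of the example in Lemma~\ref{l:volume} on disjoint sets of coordinates. For each remaining coordinate, add its basis vector with weight $1$. For the resulting weight vector $y$, every integral $n$ with $A(n)\succeq A(y)$ has $|n|>|y|+\Delta$. Since $n$ may have negative entries, this property is preserved when an integral vector is added to $y$.

Now $|y|+\Delta\le d\big(\frac{b+1}2+\frac{\sqrt b}{20}\big)\le db\le k$. We can therefore add a nonnegative integer to one entry of $y$ so that $k\le|y|+\Delta<k+1$. By~\eqref{eq:obs}, the gap is at least $1+(\Delta-1)/k$. Averaging this with the bound $1+1/k$ from~\eqref{eq:easy} gives $1+\Delta/(2k)$. The lemma follows from $\Delta\ge d\sqrt b/40$ and $b\ge\min\{d,k/(2d)\}$.
\end{proof}

\subsection{Analysis for Small and Intermediate Budgets}

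\begin{lemma}\label{l:small}
For every $0<\eta\le\frac12$ there is a constant $C_\eta$ such that, for all $k\ge d$ and with $\rho=\sqrt{d/k}$,
\[
\gap(d,k)^{-1/2}\le\frac{(1+3\eta\rho)(1-\rho)+C_\eta/\sqrt d}{1-\eta\rho}.
\]
The same inequality holds for $\gapr(d,k)$ if $k\le3d/2$.
\end{lemma}
\begin{proof}
Let $L=\lceil9/\eta^2\rceil$ and take $m=Lk$ independent standard Gaussian vectors. By~\eqref{eq:DS}, with probability at least $1-e^{-2}$, the solution $x(i)=k/m$ has value at least
\[
\frac km\big(\sqrt m-3\sqrt d\big)^2\ge k(1-\eta\rho)^2.
\]
By monotonicity, it suffices to consider integral solutions with $|n|=k$. There are at most $\binom{m+k}k\le(e(L+1))^k$ of them. Put $\tau=1+k\ln(e(L+1))$. We claim that each fixed solution satisfies
\begin{equation}\label{eq:fixed}
\sqrt{\lmin(A(n))/k}\le(1+3\eta\rho)(1-\rho)+C_\eta/\sqrt d
\end{equation}
with probability at least $1-e^{-\tau}$. As $e^{-1}+e^{-2}<1$, a union bound then proves the lemma.

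Without repetitions, the claim is Lemma~\ref{l:gauss} with $a=k$ and $b=d$.

With repetitions and $k\le3d/2$, suppose that $a$ vectors are used once and $j$ vectors are used more than once. We may assume $a+j\ge d$, as otherwise $\lmin(A(n))=0$. Since $a+2j\le k$, we get $j\le k-d\le d/2$. Condition on the repeated vectors and restrict $A(n)$ to their orthogonal complement, which has dimension $b=d-j\ge d/2$. This bounds $\lmin(A(n))$ by $\smin(G)^2$ for an $a\times b$ Gaussian matrix $G$. Moreover,
\[
\sqrt a-\sqrt b\le\sqrt{k-2j}-\sqrt{d-j}\le\sqrt k-\sqrt d,
\]
because the middle expression is nonincreasing in $j$ while $2j\le4d-k$. As $2\le3\rho$ in this range, Lemma~\ref{l:gauss} again gives~\eqref{eq:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
The upper bounds come from Theorem~\ref{t:main}. For $d<k\le2d$ we have $1/\gamma\le16d^2/(k-d)^2$. For $k\ge2d$ we have $\gamma\ge1/12$ and $1-\gamma\le2\min\{\sqrt{d/k},d^{3/2}/k\}$.

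Lemma~\ref{l:large} gives the lower bounds for $k\ge2d$. For $k\le2d$, inequality~\eqref{eq:easy} gives $\gapr\ge5/4$. This settles $3d/2\le k\le2d$ and shows that $\gapr-1\ge\gapr/5$. For $k\le3d/2$, Lemma~\ref{l:small} with $\eta=\frac12$ gives
\[
\gapr(d,k)^{-1/2}=O\big((k-d)/d+1/\sqrt d\big),
\]
which proves the remaining order estimates.

Under the asymptotic hypotheses, $1/\sqrt d=o(\rho(1-\rho))$. Since $\eta$ is arbitrary, Lemma~\ref{l:small} shows that the gap is at least $(1-o(\rho))(1-\rho)^{-2}$. By Theorem~\ref{t:main} it is at most $(1-\rho)^{-2}$. The formula follows because $\rho(1-\rho)^{-2}\le(1-\rho)^{-2}-1$.
\end{proof}

\section{Hardness of Approximation}

We prove Theorem~\ref{t:hard} in this section. As in~\cite{CM09}, we reduce from the NP-complete problem Exact Cover by 3-Sets. Its input is a list of $t$ triples covering $[N]$, where $3\mid N$, and the question is whether $N/3$ of them cover $[N]$. By repeating triples, we may assume $t\ge N$.

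Let $q=t^K$ for a sufficiently large integer constant $K=K(\eps)$. Put $d=Nq$, $k=d+r(d)$, and $g=q/(2t)$. We may assume $r\le g/4$, since otherwise the factor in the theorem is at most $64t^4d^{-\eps}<1$. Identify $\R^d$ with $\R^{[N]\times[q]}$. For each triple $T$, include an independent, uniformly random orthonormal basis of $\R^{T\times[q]}$. This gives $m=3tq$ vectors.

An exact cover yields an orthonormal basis of $\R^d$, and hence a solution of value $1$ without repetitions. The other case is handled by the next lemma.

\begin{lemma}\label{l:sound}
If there is no exact cover, then with probability at least $2/3$ every integral $n\ge0$ with $|n|=k$ satisfies $\lmin(A(n))=O(t^6)\,(r^2/d^2+1/d)$.
\end{lemma}
\begin{proof}
Fix $n$, and let $s_T$ be the number of distinct vectors that it uses from the triple $T$. We may assume that $\sum_Ts_T\ge d$ and that $\sum_{T\ni e}s_T\ge q$ for each $e\in[N]$, as otherwise $A(n)$ is singular. In particular, at most $r$ vectors are repeated.

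Some triple has $g\le s_T\le3q-g$. Indeed, the triples with $s_T<g$ contribute fewer than $q/2$ vectors in total. So if there were no such triple, those with $s_T>3q-g$ would cover $[N]$. There would be at least $N/3+1$ of them, and they would use more than $d+3q-tg>k$ vectors.

Fix such a triple $T$. Suppose that $j\le r$ of its vectors are repeated, so that $a=s_T-j$ of them are used once. Condition on all selected vectors other than these $a$. The $a$ vectors then form a uniformly random orthonormal frame in a fixed subspace $V$ of dimension $h=3q-j$, and $h-a\ge g$. There are at most $k-a$ other selected vectors, so they are all orthogonal to a fixed subspace $W$ of dimension $b=a-r\ge g/2$.

If the orthogonal projection from $W$ to $V$ is not injective, then $A(n)$ is singular. Otherwise its image is a fixed $b$-dimensional subspace of $V$. Let $\sigma$ be the least norm of the projection of a unit vector in this image onto the random frame. Projections do not increase norms, so $\lmin(A(n))\le\sigma^2$. By rotation invariance, $\sigma$ is distributed as $\smin(Q_a)$, where $Q$ is a uniformly random $h\times b$ matrix with orthonormal columns and the subscript denotes the first $a$ rows.

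Realize $Q$ by the polar decomposition $G=Q(G^\top G)^{1/2}$ of an $h\times b$ Gaussian matrix. Then $Q$ is independent of $G^\top G$, and
\[
\smin(G_a)\ge\smin(Q_a)\,\smin(G).
\]
By~\eqref{eq:DS}, with probability at least $1/2$ we have $\smin(G)\ge g/(2\sqrt{3q})-2\ge\sqrt q/(8t)$. Apply Lemma~\ref{l:gauss} with $\eta=\frac12$ and $\tau=5tq$. Except with probability $e^{-\tau}$,
\[
\smin(G_a)\le\frac r{\sqrt b}+10\sqrt{\frac{a+\tau}b}=O\big(r\sqrt{t/q}+t\big).
\]
By independence, except with probability $2e^{-\tau}$,
\[
\sigma^2=O(t^4)\Big(\frac{r^2}{q^2}+\frac1q\Big)=O(t^6)\Big(\frac{r^2}{d^2}+\frac1d\Big).
\]
There are at most $2^{m+k}\le2^{5tq}$ choices of $n$, so a union bound completes the proof.
\end{proof}

For large $K$, the factor $O(t^6)$ is at most $d^\eps/8$. The optimal values in the two cases then differ by at least four times the factor in Theorem~\ref{t:hard}. Sampling the vectors to $O(\log d)$ bits of precision changes every objective value by at most $d^{-2}$, which preserves the separation. This proves Theorem~\ref{t:hard}.

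\section*{Concluding Remarks and Open Questions}

The main remaining question is the one in~\cite{LWZ24} about the gap for $k=d$, where the two settings coincide. It is closely tied to a conjecture of Goreinov, Tyrtyshnikov, and Zamarashkin~\cite{GTZ97}: every real $m\times d$ matrix with orthonormal columns has a $d\times d$ submatrix with $\smin\ge1/\sqrt m$. The case $d=2$ was proved recently~\cite{SP26}.

In fact, the conjecture is equivalent to $\gap(d,d)=d$. For the rows of such a matrix, the uniform solution has value $d/m$, so a gap of $d$ gives the required submatrix. Conversely, suppose that $A(x)\succ0$ and $x(i)=dm_i/m'$, where the $m_i$ are integers with sum $m'$. List each vector $\sqrt{d/m'}\,A(x)^{-1/2}v_i$ as a row $m_i$ times. The conjecture then gives a solution with $A(n)\succeq A(x)/d$, and general $x$ follows by continuity. If the conjecture holds, then Theorem~\ref{t:gap} and scaling show that the gap is $\Theta(d)$ throughout $d\le k\le d+\sqrt d$. Theorem~\ref{t:hard} would then be nearly optimal for estimating the optimal value in this range as well.

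Since Theorem~\ref{t:main} is a matrix inequality, it also gives the ratio $1/\gamma$ for D-design and A-design without repetitions. We do not know whether the method can be adapted to give the ratio $k/(k-d+1)$ that these objectives admit with repetitions.

\begin{thebibliography}{AZLSW21}

\bibitem[AZLSW21]{AZLSW21}
Z.~Allen-Zhu, Y.~Li, A.~Singh, and Y.~Wang.
Near-optimal discrete optimization for experimental design: a regret minimization approach.
{\em Math. Program.}, 186:439--478, 2021.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A. Spielman, and N.~Srivastava.
Twice-Ramanujan sparsifiers.
{\em SIAM J. Comput.}, 41(6):1704--1721, 2012.

\bibitem[BX26]{BX26}
N.~Bansal and Y.~Xu.
Hardness of A/E-design under partition constraints.
arXiv:2608.05468, 2026.

\bibitem[CM09]{CM09}
A.~\c{C}ivril and M.~Magdon-Ismail.
On selecting a maximum volume sub-matrix of a matrix and related problems.
{\em Theoret. Comput. Sci.}, 410:4801--4811, 2009.

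\bibitem[DE02]{DE02}
I.~Dumitriu and A.~Edelman.
Matrix models for beta ensembles.
{\em J. Math. Phys.}, 43(11):5830--5847, 2002.

\bibitem[DS01]{DS01}
K.~R. Davidson and S.~J. Szarek.
Local operator theory, random matrices and Banach spaces.
In {\em Handbook of the Geometry of Banach Spaces, Vol.~I}, pages 317--366, 2001.

\bibitem[GTZ97]{GTZ97}
S.~A. Goreinov, E.~E. Tyrtyshnikov, and N.~L. Zamarashkin.
A theory of pseudoskeleton approximations.
{\em Linear Algebra Appl.}, 261:1--21, 1997.

\bibitem[KO25]{KO25}
I.~Kozyrev and A.~Osinsky.
Subset selection for matrices in spectral norm.
arXiv:2507.20435, 2025.

\bibitem[LWZ24]{LWZ24}
L.~C. Lau, R.~Wang, and H.~Zhou.
Experimental design using interlacing polynomials.
arXiv:2410.11390, 2024.

\bibitem[LZ22]{LZ22}
L.~C. Lau and H.~Zhou.
A local search framework for experimental design.
{\em SIAM J. Comput.}, 51(4):900--951, 2022.

\bibitem[MSS22]{MSS22}
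A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
Interlacing families III: Sharper restricted invertibility estimates.
{\em Israel J. Math.}, 247(2):519--546, 2022.

\bibitem[Mui82]{Mui82}
R.~J. Muirhead.
{\em Aspects of Multivariate Statistical Theory}. Wiley, 1982.

\bibitem[NST22]{NST22}
A.~Nikolov, M.~Singh, and U.~Tantipongpipat.
Proportional volume sampling and approximation algorithms for $A$-optimal design.
{\em Math. Oper. Res.}, 47(2):847--877, 2022.

\bibitem[PR92]{PR92}
F.~Pukelsheim and S.~Rieder.
Efficient rounding of approximate designs.
{\em Biometrika}, 79(4):763--770, 1992.

\bibitem[Sil85]{Sil85}
J.~W. Silverstein.
The smallest eigenvalue of a large dimensional Wishart matrix.
{\em Ann. Probab.}, 13(4):1364--1368, 1985.

\bibitem[SP26]{SP26}
R.~Sengupta and M.~Pautov.
On the submatrices with the best-bounded inverses.
arXiv:2604.05944, 2026.

\bibitem[XX21]{XX21}
J.~Xie and Z.~Xu.
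Subset selection for matrices with fixed blocks.
{\em Israel J. Math.}, 245(1):1--26, 2021.

\end{thebibliography}

\appendix
\section{Omitted Proof}\label{a:omitted}

\begin{proof}[Proof of Lemma~\ref{l:gauss}]
We use the bidiagonal model of~\cite{Sil85,DE02}. The singular values of $G$ have the same law as those of the $b\times b$ upper bidiagonal matrix $B$ with independent entries $B_{jj}\sim\chi_{a-j+1}$ and $B_{j,j+1}\sim\chi_{b-j}$. Let $\bar B$ be obtained by replacing each $\chi_\nu$ with $\sqrt\nu$. Put $L=\lceil\eta b\rceil$, and let $\xi$ be the unit vector with $\xi(j)=(-1)^j/\sqrt L$ for $j\le L$ and zeros elsewhere. We bound both terms in
\[
\smin(B)\le\|\bar B\xi\|+\|(B-\bar B)\xi\|.
\]

Let $f(s)=\sqrt{a-s}-\sqrt{b-s}$. For $0\le s\le b/2$,
\[
f'(s)=\frac{f(s)}{2\sqrt{(a-s)(b-s)}}\le\frac{f(s)}{\sqrt{ab}}.
\]
Thus $f(j)\le e^{\eta\sqrt{b/a}}f(0)\le(1+2\eta\sqrt{b/a})f(0)$ for $j<L$. Since $0\le\bar B_{jj}-\bar B_{j,j+1}\le f(j)+1$ and $\bar B_{LL}\le\sqrt a$, we obtain
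\[
\|\bar B\xi\|\le\big(1+2\eta\sqrt{b/a}\big)\big(\sqrt a-\sqrt b\big)+1+\sqrt{a/L}.
\]

Next, $\|(B-\bar B)\xi\|^2\le2Z/L$, where $Z$ is a sum of $2L-1$ independent variables of the form $(\chi_\nu-\sqrt\nu)^2$. The Chernoff bounds for chi-squared variables give $\Pr[|\chi_\nu-\sqrt\nu|\ge s]\le2e^{-s^2/2}$. Integrating this tail gives $\mathbb E\,e^{(\chi_\nu-\sqrt\nu)^2/4}\le3$. By Markov's inequality, $Z\le4\tau+8L\ln3$ with probability at least $1-e^{-\tau}$. On this event, $\|(B-\bar B)\xi\|\le\sqrt{8\tau/L+18}$. The lemma follows from
\[
1+\sqrt{a/L}+\sqrt{8\tau/L+18}\le7\sqrt{\frac{a+\tau}{\eta b}}.\qedhere
\]
\end{proof}

\end{document}
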